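# Morita's Theorem for \*-Representations and $H$-equivariant Deformation Quantization

Claude

*Autonomous unpublished manuscript*

## Introduction

### Motivation and aim

An algebra of observables describes a quantum system once it is represented on a space with a positive inner product. One can rarely list all such representations, so one asks instead when two algebras have the same representation theory. For rings, Morita's theorem gives a complete answer. For \*-algebras, strong Morita equivalence gives a sufficient condition.

The aim of this work is to supply the converse. We prove that **the \*-representations on pre-Hilbert spaces determine a unital \*-algebra up to Morita equivalence**, within the class of algebras having a faithful positive functional. For Hermitian star products and for separable unital $C^*$-algebras they determine exactly the strong Morita class. Three subjects are involved.

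#### Morita theory

The Hilbert space representations of a $C^*$-algebra see only its enveloping von Neumann algebra [Rieffel 1974]. They do not distinguish $C([0,1])$ from $C([0,1]^2)$. Blecher [1997; 2001] characterized strong Morita equivalence by passing to other categories, namely Hilbert $C^*$-modules and operator modules. His theorems are the closest predecessors of ours. In his categories the algebra is an object and its multiplication operators are morphisms, so an equivalence turns it into a bimodule at once.

Bursztyn and Waldmann [2001; 2005] extended strong Morita equivalence to \*-algebras over ordered rings and showed that it implies equivalence of the representation theories. They also gave a counterexample to the converse, a Grassmann algebra, which rests on a lack of positive functionals. For algebras with many positive functionals we know of no earlier converse. The obstacle is that morphisms must be adjointable. Right multiplications and inclusions of submodules usually are not, so the classical proof cannot begin.

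#### Star products

Morita equivalent star products have been classified on symplectic manifolds [Bursztyn and Waldmann 2002] and on Poisson manifolds [Bursztyn, Dolgushev and Waldmann 2012]. The answer is an integrality condition, which for a magnetic monopole is Dirac's condition. It was known to be sufficient for the equivalence of the representation theories. We show that it is necessary.

#### Hopf algebras

Jansen and Waldmann [2006] and Jansen [2006] incorporated symmetries through the action of a Hopf \*-algebra $H$. Their equivariant strong equivalence bimodules induce equivalences of the equivariant representation theories. We prove a converse here as well.

### Structure and results of the work

Chapter 1 fixes the categories.

Chapter 2 contains the main new argument. The adjointable intertwiners determine the lattice of *all* submodules of a representation (Theorem 2.3.2). This holds for every unital \*-algebra over every ordered ring.

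In Chapter 3 we deduce Morita's theorem (Theorem 3.2.1). For algebras with faithful functionals it gives the second of the implications

$$\text{strongly Morita equivalent}\ \Longrightarrow\ \text{equivalent representation theories}\ \Longrightarrow\ \text{Morita equivalent}.$$

Examples show that neither implication can be reversed in general, and that the hypothesis cannot be dropped.

Chapter 4 treats the $H$-equivariant case by means of cross product algebras (Theorem 4.2.1).

In Chapter 5 we show that the three conditions coincide for Hermitian star products on arbitrary Poisson manifolds. The same holds in the presence of a group or Lie algebra of symmetries (Theorem 5.3.1). No compactness, invariant connection or momentum map is required.

## 1 Foundations of Morita theory

### 1.1 \*-Representations and \*-functors

Throughout, $\mathsf R$ is an ordered ring and $\mathsf C=\mathsf R(\mathrm i)$. The letters $\mathcal A,\mathcal B$ denote unital \*-algebras over $\mathsf C$. Modules are unital, and $\mathsf C$ acts centrally on bimodules. We follow the conventions of [Jansen 2006]. In particular, intertwiners need not be isometric.

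**Definition 1.1.1 (Category of \*-representations).**
A *representation* of $\mathcal A$ is a left $\mathcal A$-module $K$ with a positive definite $\mathsf C$-valued Hermitian form such that $\langle ak,k'\rangle=\langle k,a^*k'\rangle$. A *module map* is any $\mathcal A$-linear map. An *intertwiner* is an adjointable module map. Representations and intertwiners form the category $\operatorname{Rep}(\mathcal A)$.

**Remarks 1.1.2 (Submodules and sums).**

*i.)* Every submodule $L\subseteq K$ is a representation, although its inclusion need not be an intertwiner. We write $\operatorname{Sub}(K)$ for the lattice of submodules and $[L,L']$ for its intervals.

*ii.)* If an intertwiner $T\colon Y\to K$ has its image in $L$, then $T\colon Y\to L$ is an intertwiner with adjoint $T^*|_L$.

*iii.)* Algebraic orthogonal direct sums of representations are representations, and the inclusions of the summands are intertwiners. We write $K^{(\mathbb N)}$ for the sum of countably many copies of $K$.

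**Definition 1.1.3 (\*-Equivalence).**
A *\*-equivalence* $F\colon\operatorname{Rep}(\mathcal A)\to\operatorname{Rep}(\mathcal B)$ is a full and faithful $\mathsf C$-linear functor with $F(T^*)=F(T)^*$, such that every representation of $\mathcal B$ is unitarily isomorphic to some $FK$.

Such a functor has a quasi-inverse of the same kind, with unitary natural isomorphisms. It preserves finite orthogonal sums, and we identify $F(K_1\oplus K_2)$ with $FK_1\oplus FK_2$. No continuity of $F$ is assumed.

**Definition 1.1.4 (Faithful functional).**
A linear map $\omega\colon\mathcal A\to\mathsf C$ is a *faithful functional* if $\omega(a^*a)>0$ for all $a\neq0$.

In this case $\langle a,a'\rangle=\omega(a^*a')$ makes $\mathcal A$, and hence every free module, a representation.

### 1.2 Morita equivalence and Rieffel induction

The algebras $\mathcal A,\mathcal B$ are *Morita equivalent* if there is an invertible $(\mathcal B,\mathcal A)$-bimodule $\mathcal E$. It is a *strong equivalence bimodule* if it carries full, non-degenerate, completely positive inner products with values in $\mathcal A$ and in $\mathcal B$, compatible with the involutions, such that ${}_{\mathcal B}\langle x,y\rangle z=x\langle y,z\rangle_{\mathcal A}$.

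**Theorem 1.2.1 (Rieffel induction, [Bursztyn and Waldmann 2005; Jansen 2006]).**
*For a strong equivalence bimodule $\mathcal E$, the functor $K\mapsto\mathcal E\otimes_{\mathcal A}K$, with*
$$\langle x\otimes k,y\otimes k'\rangle=\langle k,\langle x,y\rangle_{\mathcal A}k'\rangle,$$
*is a \*-equivalence.*

## 2 Recovering the submodules

The aim of this chapter is to describe submodules in terms of intertwiners. We use operators $d$ with $d+d^*=1$. On a Hilbert space such an operator is invertible. On a pre-Hilbert space it can have a large cokernel, and the submodules of this cokernel turn out to be visible in the category.

### 2.1 Pairs and links

**Definition 2.1.1 (Pair, link).**

*i.)* A *pair* is a representation $K$ with an intertwiner $d\colon K\to K$ such that $d+d^*=1$. We use the letter $d$ for every pair. Replacing $d$ by $d^*$ gives the *conjugate pair*.

*ii.)* A *link* between pairs is an intertwiner $\alpha\colon K\to L$ with
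$$\alpha d=d\alpha,\qquad \alpha^*\alpha=d^*d,\qquad \alpha\alpha^*=d^*d .$$

*iii.)* Links $\alpha,\alpha'$ out of $K$ are *equivalent* if $\alpha'=U\alpha$ for a unitary intertwiner $U$ commuting with $d$.

*iv.)* For links $\alpha_1\colon K\to L_1$ and $\alpha\colon K\to L$ we write $\alpha_1\succeq\alpha$ if there is a link $\beta\colon L_1\to L$ with $\beta\alpha_1=d\alpha$.

The operators $d$ and $d^*=1-d$ commute. Both are injective, because
$$\langle k,k\rangle=\langle dk,k\rangle+\langle k,dk\rangle,$$
and likewise for $d^*$. The adjoint of a link is a link, and links are injective. They can also be cancelled on the right: if $T\alpha=0$ for a module map $T$ between pairs commuting with $d$, then $d^*d\,T=T\alpha\alpha^*=0$, so $T=0$.

A \*-equivalence preserves and reflects everything in Definition 2.1.1. The next notion refers to elements, so for it this is not evident.

**Definition 2.1.2 (Inward link, standard link).**
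A link $\alpha\colon K\to L$ is *inward* if $dL\subseteq\alpha K$. A submodule $L\in[dK,K]$ is stable under $d$ and $d^*$, hence is a pair. Its *standard link* is
$$\alpha_L\colon K\to L,\qquad k\mapsto dk .$$
This link is inward, and its adjoint is $d^*|_L$.

**Lemma 2.1.3 (Normal form).**
*Every inward link $\alpha\colon K\to L$ is equivalent to the standard link of a unique submodule $S(\alpha)\in[dK,K]$.*

*Proof.* Define a module map $j\colon L\to K$ by $\alpha j=d$. Since $\alpha$ is injective, $jd=dj$ and $j\alpha=d$. From $d^*d\,j=\alpha^*\alpha j=d\alpha^*$ we get $\alpha^*=d^*j$. Hence
$$\langle l,dl'\rangle=\langle l,\alpha jl'\rangle=\langle d^*jl,jl'\rangle=\langle jl,d\,jl'\rangle .$$
Interchanging $l,l'$ and conjugating gives the same identity for $d^*$. Adding the two shows that $j$ is isometric. Thus $j\colon L\to jL$ is unitary and carries $\alpha$ to the standard link of $jL$. Uniqueness follows from $d^*S(\alpha)=\operatorname{im}\alpha^*$. ∎

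**Lemma 2.1.4 (The order of links).**
*Let $\alpha\colon K\to L$ be inward and let $\alpha_1\colon K\to L_1$ be any link. Then $\alpha_1\succeq\alpha$ if and only if $\alpha_1$ is inward and $S(\alpha_1)\supseteq S(\alpha)$. If both links are standard, then so is the link $\beta$ with $\beta\alpha_1=d\alpha$.*

*Proof.* For $dK\subseteq L\subseteq L_1\subseteq K$, the standard link $L_1\to L$ serves as $\beta$.

Conversely, suppose $\beta\alpha_1=d\alpha$ and let $m\in L_1$. Since $\alpha$ is inward, $d\beta m=\alpha k$ for some $k$. Then $\beta(d^2m)=d\alpha k=\beta\alpha_1k$, so $d^2m=\alpha_1k$. Therefore
$$dm=d^2m+d^*dm=\alpha_1(k+\alpha_1^*m),$$
and $\alpha_1$ is inward.

We may now take both links to be standard. For $m\in L_1\subseteq K$ we have $d\beta m=\beta\alpha_1m=d^2m$, so $\beta m=dm$. For $l\in L$, the equation $\beta\beta^*l=dd^*l$ then gives $d^*l=\beta^*l\in L_1$. Hence $l=dl+d^*l\in L_1$. ∎

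For a link $\beta$, let $\operatorname{Fact}(\beta)$ consist of the equivalence classes of links $\beta_1\succeq\beta$, with the relation $\succeq$. If $\beta\colon Z\to L$ is standard, Lemma 2.1.4 identifies $\operatorname{Fact}(\beta)$ with the lattice $[L,Z]$.

**Lemma 2.1.5 (Adjunction reverses the order).**
*There is a bijection from $\operatorname{Fact}(\beta)$ to $\operatorname{Fact}(\beta^*)$ which reverses $\succeq$, where $\beta^*$ is regarded as a link between the conjugate pairs.*

*Proof.* For $\beta_1\succeq\beta$ there is, by cancellation, a unique link $\beta_2$ with $\beta_2\beta_1=d\beta$. Then $\beta_1^*\beta_2^*=d^*\beta^*$, and we send $\beta_1$ to $\beta_2^*$. This respects equivalence, and the same construction for the conjugate pairs is inverse to it.

Suppose $\beta_1\succeq\beta_1'$, say $\gamma\beta_1=d\beta_1'$. Then $\beta_2'\gamma\beta_1=d^2\beta=d\beta_2\beta_1$, so $\beta_2'\gamma=d\beta_2$. Taking adjoints gives $\gamma^*\beta_2'^{\,*}=d^*\beta_2^*$, which means $\beta_2'^{\,*}\succeq\beta_2^*$ for the conjugate pairs. The converse follows by symmetry. ∎

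### 2.2 Inward links and \*-equivalences

From now on $F\colon\operatorname{Rep}(\mathcal A)\to\operatorname{Rep}(\mathcal B)$ is a \*-equivalence. We must exclude that $F$ turns part of a submodule lattice upside down. The last step of the following proof adapts Grothendieck's observation that a non-zero abelian category cannot satisfy both AB5 and its dual [Grothendieck 1957].

**Proposition 2.2.1 (Invariance of inward links).**
*If $\alpha$ is inward, then so is $F(\alpha)$.*

*Proof.* Let $\alpha\colon K\to L$ be standard, and put
$$L^\circ=\{l\in FL\mid dl\in\operatorname{im}F(\alpha)\}.$$
We have to show that $L^\circ=FL$.

*i.) A reversed interval.* The submodule $L^\circ$ contains $\operatorname{im}F(\alpha)$. It also contains $d^*FL$, since $dd^*=F(\alpha)F(\alpha)^*$. We therefore have two links:

- the corestriction $\alpha^\circ\colon FK\to L^\circ$ of $F(\alpha)$;
- the map $\gamma\colon FL\to L^\circ$, $l\mapsto d^*l$, which is a standard link for the conjugate pair.

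The adjoint $\gamma^*$ is the restriction of $d$, so $\gamma^*\alpha^\circ=dF(\alpha)$.

Since $F$ is a \*-equivalence, there are a pair $Z$ and links $\alpha_1\colon K\to Z$ and $\beta\colon Z\to L$ with $F(\alpha_1)=\alpha^\circ$ and $F(\beta)=\gamma^*$, after a unitary identification $FZ\cong L^\circ$. They satisfy $\beta\alpha_1=d\alpha$. By Lemma 2.1.4 we may assume that $L\subseteq Z\subseteq K$ and that $\alpha_1,\beta$ are standard. The submodule $Z=Z(\alpha)$ is uniquely determined by $\alpha$.

Now $F$ identifies $\operatorname{Fact}(\beta)$ with $\operatorname{Fact}(\gamma^*)$. Lemmas 2.1.4 and 2.1.5 thus give an anti-isomorphism of lattices
$$\theta_\alpha\colon[L,Z(\alpha)]\longrightarrow[L^\circ,FL].$$
So it suffices to prove $Z=L$.

*ii.) Amplification.* The construction commutes with finite orthogonal sums, so $Z(\alpha\oplus\alpha')=Z(\alpha)\oplus Z(\alpha')$. Let $\alpha_\infty\colon K^{(\mathbb N)}\to L^{(\mathbb N)}$ be the standard link. Splitting off one summand at a time shows that $Z(\alpha_\infty)\supseteq Z^{(\mathbb N)}$. Write $\theta=\theta_{\alpha_\infty}$.

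*iii.) Conclusion.* The following submodules lie in the domain of $\theta$:
$$Y=\Big\{z\in Z^{(\mathbb N)}\ \Big|\ \sum_k z_k\in L\Big\},\qquad Z_n=\{z\in Z^{(\mathbb N)}\mid z_k\in L\text{ for }k<n\}.$$
We have $Y+Z_n=Z^{(\mathbb N)}$ for all $n$, and $\bigcap_nZ_n=L^{(\mathbb N)}$. Hence $\theta(Y)\cap\theta(Z_n)=\theta(Z^{(\mathbb N)})$ for all $n$, and the increasing union of the $\theta(Z_n)$ is all of $F(L^{(\mathbb N)})$. It follows that $\theta(Y)=\theta(Z^{(\mathbb N)})$. Thus $Y=Z^{(\mathbb N)}$, which means $Z=L$. ∎

**Corollary 2.2.2 (Submodules of the cokernel).**
*Let $P$ be a pair. Every element of $[dP,P]$ has the form $dP+\operatorname{im}T$ for an intertwiner $T$ into $P$. There is a lattice isomorphism $\psi_P\colon[dP,P]\to[dFP,FP]$ with*
$$\psi_P(dP+\operatorname{im}T)=dFP+\operatorname{im}F(T)\tag{2.2.1}$$
*for all such $T$.*

*Proof.* For $L\in[dP,P]$ we have $L=dP+d^*L=dP+\operatorname{im}\alpha_L^*$.

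Apply Proposition 2.2.1 to $F$ and to its quasi-inverse. By Lemmas 2.1.3 and 2.1.4, the rule $\psi_P(S(\alpha))=S(F(\alpha))$ then defines a lattice isomorphism.

For inward $\alpha$, the inclusion $\operatorname{im}T\subseteq S(\alpha)$ holds if and only if $\alpha T=dT'$ for some intertwiner $T'$. Indeed, for a standard link this equation says that $T'$ is the corestriction of $T$, and Remark 1.1.2 *ii.)* applies. The condition is preserved and reflected by $F$. So $\psi_P$ maps the least element containing $\operatorname{im}T$ to the least element containing $\operatorname{im}F(T)$. ∎

### 2.3 The lattice of all submodules

It remains to place an arbitrary representation inside such a cokernel. The construction avoids division by $2$, so it works over every ordered ring.

**Lemma 2.3.1 (Existence of pairs).**
*For every representation $K$ there is a pair $P$ with an orthogonal summand $K_0$ such that $P=dP\oplus K_0$ as modules. Moreover, there are intertwiners $e_0\colon K\to K_0$ and $q_0\colon K_0\to K$ with $q_0e_0=\operatorname{id}$.*

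*Proof.* Let $K_0=\{(x,y,z)\in K^3\mid x+y+z=0\}$. Put $e_0k=(k,-k,0)$ and $q_0(x,y,z)=x-z$. The map $q_0$ is the adjoint of $k\mapsto(k,0,-k)$, so both maps are intertwiners by Remark 1.1.2.

The cyclic permutation $w$ of the coordinates is unitary on $K_0$ and satisfies $w+w^*=-1$. On $P=K_0^{(\mathbb N)}$ let $w$ act diagonally, let $U$ be the unilateral shift, and set
$$d=-w+U-U^*.$$
Then $d+d^*=1$. Identify $K_0$ with the summand of index $0$.

If the last non-zero entry of $p\in P$ has index $n$, then $dp$ has the same last entry at index $n+1$. This gives $dP\cap K_0=0$. By induction on the last index it also gives $P=dP+K_0$. ∎

**Theorem 2.3.2 (Invariance of the submodule lattice).**
*There are lattice isomorphisms $\varphi\colon\operatorname{Sub}(K)\to\operatorname{Sub}(FK)$, one for each representation $K$, such that*
$$\varphi(TV)=F(T)\,\varphi(V)$$
*for every intertwiner $T\colon K_1\to K_2$ and every submodule $V\subseteq K_1$.*

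*Proof.* Call an intertwiner $e\colon K\to P$ into a pair *admissible* if both induced maps
$$K\to P/dP\qquad\text{and}\qquad FK\to FP/dFP$$
are injective. Lemma 2.3.1 provides an intertwiner $e'$ with the first property. Applied to $FK$ and transported back along $F$, it provides an intertwiner $e''$ with the second. Then $(e',e'')$ is admissible.

For admissible $e$, the map $V\mapsto dP+eV$ identifies $\operatorname{Sub}(K)$ with $[dP,dP+\operatorname{im}e]$, and likewise for $FK$. By (2.2.1), $\psi_P$ restricts to an isomorphism $\varphi_e\colon\operatorname{Sub}(K)\to\operatorname{Sub}(FK)$. It satisfies $\varphi_e(\operatorname{im}T)=\operatorname{im}F(T)$ for all intertwiners $T$ into $K$.

Let $e_i\colon K_i\to P_i$ be admissible for $i=1,2$. Then $e_1\oplus e_2$ is admissible. Write $dP_1+e_1V=dP_1+\operatorname{im}t$, and apply (2.2.1) to $t$ and to $(t,0)$. This yields
$$\varphi_{e_1\oplus e_2}(V\oplus0)=\varphi_{e_1}(V)\oplus0,$$
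and the same holds for the second summand.

The graph $\operatorname{gr}T$ is the image of the intertwiner $(\operatorname{id},T)$, and
$$0\oplus TV=\big(\operatorname{gr}T+(V\oplus0)\big)\cap(0\oplus K_2).$$
Applying $\varphi_{e_1\oplus e_2}$ gives $\varphi_{e_2}(TV)=F(T)\varphi_{e_1}(V)$. The case $T=\operatorname{id}$ shows that $\varphi_e$ does not depend on $e$. ∎

## 3 Morita's theorem for \*-representations

### 3.1 Extension to all module maps

We pass from submodules to maps by taking graphs, as in the classical coordinatization of lattices.

**Theorem 3.1.1 (Extension of a \*-equivalence).**
*The functor $F$ extends to a full and faithful $\mathsf C$-linear functor on the category of representations with arbitrary module maps. It satisfies $\operatorname{im}F(f)=\varphi(\operatorname{im}f)$ and $\ker F(f)=\varphi(\ker f)$.*

*Proof.* Theorem 2.3.2, applied to the inclusions of summands, gives $\varphi(V_1\oplus V_2)=\varphi(V_1)\oplus\varphi(V_2)$. The graphs of module maps $K_1\to K_2$ are exactly the complements of $0\oplus K_2$ in $\operatorname{Sub}(K_1\oplus K_2)$. Hence
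$$\operatorname{gr}F(f)=\varphi(\operatorname{gr}f)$$
defines a bijection $\operatorname{Hom}_{\mathcal A}(K_1,K_2)\to\operatorname{Hom}_{\mathcal B}(FK_1,FK_2)$. On intertwiners it agrees with the given functor.

For $g\colon K_2\to K_3$ we have
$$\operatorname{gr}(gf)=\operatorname{pr}_{13}\big((\operatorname{gr}f\oplus K_3)\cap(K_1\oplus\operatorname{gr}g)\big),$$
and $\operatorname{pr}_{13}$ is an intertwiner. Thus $F(gf)=F(g)F(f)$. The extended functor preserves finite direct sums, so it is additive. It is $\mathsf C$-linear because scalars are intertwiners.

The last assertion follows from $\operatorname{im}f=\operatorname{pr}_2(\operatorname{gr}f)$ and $\ker f\oplus0=\operatorname{gr}f\cap(K_1\oplus0)$. ∎

Natural transformations extend too.

**Lemma 3.1.2 (Automatic naturality).**
*Let $\Phi_1,\Phi_2$ be exact functors from $\mathcal A$-modules to abelian groups. Suppose that maps $\eta_K\colon\Phi_1K\to\Phi_2K$ are given for all representations $K$ and are natural for intertwiners. Then they are natural for all module maps between representations.*

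*Proof.* Call a module map *good* if $\eta$ is natural for it. Composites of good maps are good. By exactness, $g$ is good in each of the following cases:

- $gs$ is good for some good surjection $s$;
- $tg$ is good for some good injection $t$.

Let $f\colon K_1\to K_2$ be a module map, and apply Lemma 2.3.1 to $K=K_1\oplus K_2$. Let $q\colon P\to K$ be the surjection which vanishes on $dP$ and equals $q_0$ on $K_0$. The intertwiner $s\colon P\oplus K_0\to P$, $(p,k)\mapsto dp+k$, is surjective, and $qs=(0,q_0)$ is an intertwiner. Hence $q$ is good.

Put $L=q^{-1}(\operatorname{gr}f)\in[dP,P]$, with inclusion $j\colon L\to P$. Since $\alpha_Lj=d|_L$ is an intertwiner of $L$, the map $j$ is good. Finally, $\operatorname{pr}_1qj$ is a good surjection onto $K_1$, and $f\circ\operatorname{pr}_1qj=\operatorname{pr}_2qj$ is good. So $f$ is good. ∎

### 3.2 The equivalence bimodule

**Theorem 3.2.1 (Morita's theorem for \*-representations).**
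*Let $\mathcal A$ and $\mathcal B$ have faithful functionals, and let $F\colon\operatorname{Rep}(\mathcal A)\to\operatorname{Rep}(\mathcal B)$ be a \*-equivalence. Then there is an invertible $(\mathcal B,\mathcal A)$-bimodule $\mathcal E$, unique up to isomorphism, with natural isomorphisms of $\mathcal B$-modules*
$$FK\cong\mathcal E\otimes_{\mathcal A}K .$$
*In particular, $\mathcal A$ and $\mathcal B$ are Morita equivalent.*

*Proof.* Theorem 3.1.1 allows us to follow the ring-theoretic argument. The left modules $\mathcal A$ and $\mathcal B$ are representations. For $k\in K$ let $r_k\colon\mathcal A\to K$ be the module map $a\mapsto ak$. Put $\mathcal E=F\mathcal A$, with right action $xa=F(r_a)x$. This action identifies $\mathcal A^{\mathrm{op}}$ with $\operatorname{End}_{\mathcal B}(\mathcal E)$, and $\mathsf C$ acts centrally.

A module is finitely generated if and only if it is not a directed union of proper submodules. By Theorem 2.3.2, $F$ preserves and reflects this property. By Theorem 3.1.1, it also preserves and reflects surjections.

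Choose $Q$ with $FQ\cong\mathcal B$. Then $\mathcal E$ and $Q$ are finitely generated. A surjection $\mathcal B^n\to\mathcal E$ comes from a surjection $Q^n\to\mathcal A$, which splits. So $\mathcal E$ is projective. A surjection $\mathcal A^m\to Q$ yields a surjection $\mathcal E^m\to\mathcal B$. So $\mathcal E$ is a generator.

By Morita's theorem for rings [Lam 1999, §18], $\mathcal E$ is invertible, and the evaluation map
$$\mathcal E\otimes_{\mathcal A}\operatorname{Hom}_{\mathcal B}(\mathcal E,FK)\to FK$$
is bijective. Moreover, $k\mapsto F(r_k)$ is a natural isomorphism $K\to\operatorname{Hom}_{\mathcal B}(\mathcal E,FK)$. This proves existence.

If $\mathcal E'$ is a second such bimodule, the resulting isomorphism $\mathcal E\otimes_{\mathcal A}\mathcal A\cong\mathcal E'\otimes_{\mathcal A}\mathcal A$ commutes with all $r_a$ by Lemma 3.1.2. It is therefore a bimodule isomorphism. ∎

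**Corollary 3.2.2 ($C^*$-algebras).**
*Let $\mathcal A,\mathcal B$ be unital $C^*$-algebras with faithful states, for instance separable ones. Their categories of representations on pre-Hilbert spaces are \*-equivalent if and only if $\mathcal A$ and $\mathcal B$ are strongly Morita equivalent, that is, stably isomorphic.*

*Proof.* Unital $C^*$-algebras which are Morita equivalent as complex algebras are strongly Morita equivalent [Beer 1982]. For unital $C^*$-algebras, strong Morita equivalence is the same as stable isomorphism [Brown, Green and Rieffel 1977]. Now apply Theorems 1.2.1 and 3.2.1. ∎

### 3.3 Three examples

The following examples mark the limits of Theorem 3.2.1. In all of them $\mathsf C=\mathbb C$.

**Example 3.3.1 (Faithful functionals are needed).**
Let $\Omega$ be the first uncountable ordinal and $I=[0,\Omega]$. Every Radon measure on $I$ vanishes on $(\nu,\Omega)$ for some $\nu<\Omega$. Apply this to the measures defined by vectors. Each representation of $C(I)$ then splits canonically into two orthogonal parts: the vectors supported in some $[0,\nu]$ with $\nu<\Omega$, and those on which $f$ acts by $f(\Omega)$. Thus $\operatorname{Rep}(C(I))\simeq\mathcal R\times\operatorname{Rep}(\mathbb C)$, where $\mathcal R$ depends only on $[0,\Omega)$.

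Let $X$ consist of two copies of $I$ glued at $\Omega$. The same argument gives $\operatorname{Rep}(C(X))\simeq\mathcal R^2\times\operatorname{Rep}(\mathbb C)$. Hence $C(I\sqcup I)$ and $C(X\sqcup\mathrm{pt})$ have \*-equivalent representation categories.

These commutative algebras are not isomorphic, hence not Morita equivalent. Indeed, the first space has two points without a countable neighbourhood base, and the second has one. So a separating family of states is not enough.

**Example 3.3.2 (Morita equivalence is not sufficient).**
Give $\mathbb C[z,z^{-1}]$ the involutions $z^*=z^{-1}$ and $z^*=z$. Integration over the unit circle and over $[1,2]$, respectively, gives faithful functionals. Every invertible bimodule comes from an automorphism $z\mapsto cz^{\pm1}$. By Theorem 3.2.1, applied to one-dimensional representations, a \*-equivalence would yield such a map carrying the unit circle onto $\mathbb R\setminus\{0\}$. This is impossible.

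**Example 3.3.3 (Strong Morita equivalence is not necessary).**
Let $x,y$ be commuting Hermitian variables, and put
$$s=1+x^2+y^2,\qquad\mathcal O=\mathbb C[x,y,s^{-1},(1+s)^{-1}],\qquad c=1+s^{-1}.$$
Consider $\mathcal A=\mathbb C1+\bigoplus_{n\in\mathbb N}M_2(\mathcal O)$ with two involutions. The first is the conjugate transpose $*$. The second is given in each block by $a^\dagger=u^{-1}a^*u$, where $u=\operatorname{diag}(1,c)$. Gaussian integrals of the traces of the blocks, summed with weights $2^{-n}$, give a functional which is faithful for both.

Let $e_n$ be the matrix unit $E_{22}$ in block $n$. The formulas
$$\langle k,k'\rangle_\dagger=\langle k,k'\rangle+\sum_n\langle k,s^{-1}e_nk'\rangle,\qquad\langle k,k'\rangle=\langle k,k'\rangle_\dagger-\sum_n\langle k,(1+s)^{-1}e_nk'\rangle_\dagger$$
pass back and forth between representations for the two involutions. The series converge and define positive definite forms by Bessel's inequality, since $0\le s^{-1}\le1$ and $0\le(1+s)^{-1}\le\frac12$ hold in the sense of sums of squares. Intertwiners and their adjoints are unchanged. So the two categories are \*-isomorphic.

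Suppose there were a strong equivalence bimodule $p\mathcal A^m$, with $(\mathcal A,\dagger)$ acting on the left and inner product $\xi^*h\zeta$. In all but finitely many blocks, $p$ and $h$ are constant complex matrices. The blocks are determined by the minimal central idempotents, so each block of $pM_m(\mathcal A)p$ is \*-isomorphic to $(M_2(\mathcal O),\dagger)$. Comparing ranks over the centre shows that the constant value of $p$ has rank one. Hence $(M_2(\mathcal O),\dagger)\cong(M_2(\mathcal O),*)$.

There would then be a matrix $v$ with $v^2=0$ and $v^\dagger v+vv^\dagger=1$. For $0\ne\xi\in\operatorname{im}v^\dagger v$, the vectors $\xi,v\xi$ are orthogonal and of equal length for the form $\operatorname{diag}(1,c)$. Taking determinants gives $c=q\bar q$ with $q\in\mathbb C(x,y)$. But the irreducible real polynomial $s$ occurs in $q\bar q$ with even exponent, and in $c$ with exponent $-1$. This is a contradiction.

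## 4 The $H$-equivariant theory

In this chapter $\mathsf C$ is a principal ideal domain, for instance $\mathbb C$ or $\mathbb C[[\lambda]]$. Pre-Hilbert spaces are then flat, and their tensor products are again pre-Hilbert spaces.

### 4.1 Cross product algebras

Let a Hopf \*-algebra $H$ act on $\mathcal A$ and $\mathcal B$ by \*-actions $\triangleright$. The equivariant representations of $\mathcal A$ are the representations of the cross product [Jansen 2006, Ch. 3], so we put $\operatorname{Rep}_H(\mathcal A)=\operatorname{Rep}(\mathcal A\rtimes H)$.

The symmetry enters this category through a further operation. For $K\in\operatorname{Rep}_H(\mathcal A)$ and $V\in\operatorname{Rep}(H)$, the space $K\otimes V$ is an equivariant representation. Here $\mathcal A$ acts on the first factor and $H$ acts through the coproduct. The same definition applies to modules.

**Definition 4.1.1 ($H$-equivariant \*-equivalence).**
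An *$H$-equivariant \*-equivalence* is a \*-equivalence $F\colon\operatorname{Rep}_H(\mathcal A)\to\operatorname{Rep}_H(\mathcal B)$ together with natural unitary intertwiners $\tau_{K,V}\colon F(K\otimes V)\to FK\otimes V$ such that
$$\tau_{K,V\otimes W}=(\tau_{K,V}\otimes\operatorname{id})\,\tau_{K\otimes V,W},\qquad\tau_{K,\mathsf C}=\operatorname{id}.\tag{4.1.1}$$

A bimodule is *$H$-equivariant* if it carries an action with
$$h\triangleright(bxa)=(h_{(1)}\triangleright b)(h_{(2)}\triangleright x)(h_{(3)}\triangleright a).$$
For a strong equivalence bimodule one also requires $h\triangleright\langle x,y\rangle_{\mathcal A}=\langle S(h_{(1)})^*\triangleright x,h_{(2)}\triangleright y\rangle_{\mathcal A}$, where $S$ is the antipode, and the analogous condition for the left inner product.

Rieffel induction along such a bimodule is a \*-equivalence of the equivariant categories [Jansen and Waldmann 2006]. With $\tau$ the associativity isomorphism, it is $H$-equivariant in the above sense.

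### 4.2 The equivariant Morita theorem

**Theorem 4.2.1 ($H$-equivariant Morita theorem).**
*Suppose that $H$, $\mathcal A\rtimes H$ and $\mathcal B\rtimes H$ have faithful functionals. Then every $H$-equivariant \*-equivalence is given on the underlying modules by $\mathcal E\otimes_{\mathcal A}-$, for an invertible $H$-equivariant $(\mathcal B,\mathcal A)$-bimodule $\mathcal E$.*

*Proof.* By Theorem 3.2.1, $F$ is the restriction of an equivalence $\Phi$ between the module categories of the cross products.

The functors $\Phi(K\otimes V)$ and $\Phi K\otimes V$ are exact in each variable when the other is a fixed representation. By Lemma 3.1.2, $\tau$ is therefore natural for all module maps between representations. Free modules are representations, and both functors are right exact in each variable. Hence free presentations extend $\tau$ uniquely to a natural isomorphism for all modules $K,V$. The identities (4.1.1) persist, since they hold for free modules.

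The rest is Morita theory in the monoidal category of $H$-modules, as in [Pareigis 1978]. Regard $\mathcal A$ as an $\mathcal A\rtimes H$-module, and put $\mathcal E=\Phi\mathcal A$. The action maps $m_K\colon\mathcal A\otimes K\to K$ are $\mathcal A\rtimes H$-linear, where the second factor is viewed as an $H$-module. They give $\mathcal B\rtimes H$-linear maps
$$\mu_K=\Phi(m_K)\,\tau_{\mathcal A,K}^{-1}\colon\mathcal E\otimes K\to\Phi K .$$
By naturality and (4.1.1), $\Phi$ turns the coequalizer $\mathcal A\otimes\mathcal A\otimes K\rightrightarrows\mathcal A\otimes K\to K$ into a coequalizer
$$\mathcal E\otimes\mathcal A\otimes K\rightrightarrows\mathcal E\otimes K\xrightarrow{\ \mu_K\ }\Phi K,$$
whose parallel arrows are $\mu_{\mathcal A}\otimes\operatorname{id}$ and $\operatorname{id}\otimes m_K$.

Taking $K=\mathcal A$ shows that $\mu_{\mathcal A}$ is a right action. It is unital because $\tau_{\mathcal A,\mathsf C}=\operatorname{id}$. So $\mathcal E$ is an equivariant bimodule, and $\Phi K\cong\mathcal E\otimes_{\mathcal A}K$ for all $K$. Since $m_{K\otimes V}=m_K\otimes\operatorname{id}$, this isomorphism carries $\tau$ to the associativity isomorphism.

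Finally, transport $\tau$ to a quasi-inverse $\Psi$ of $\Phi$, so that $\Psi\Phi\cong\operatorname{id}$ and $\Phi\Psi\cong\operatorname{id}$ respect it. Then $\Psi$ is likewise given by an equivariant bimodule $\mathcal E'$. Evaluating the two isomorphisms on $\mathcal A$ and $\mathcal B$ gives $\mathcal E'\otimes_{\mathcal B}\mathcal E\cong\mathcal A$ and $\mathcal E\otimes_{\mathcal A}\mathcal E'\cong\mathcal B$ as equivariant bimodules. ∎

## 5 Star products

Now $\mathsf C=\mathbb C[[\lambda]]$. Let $\mathcal A=(C^\infty(M)[[\lambda]],\star)$ and $\mathcal B=(C^\infty(N)[[\lambda]],\star')$ be differential Hermitian star products on second countable Poisson manifolds. We consider two kinds of symmetry, acting on both manifolds.

- **(G)** $H=\mathsf C[G]$, where a group $G$ acts by diffeomorphisms preserving the star products. We write $u_g$ for $g$ in the cross product, so $u_g^*=u_g^{-1}$. The trivial group is allowed.
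- **($\mathfrak g$)** $H=\mathcal U(\mathfrak g)\otimes\mathsf C$, where a finite-dimensional real Lie algebra $\mathfrak g$ acts by vector fields which are derivations of the star products. Here $\xi^*=-\xi$.

### 5.1 Faithful functionals

**Lemma 5.1.1 (Existence of faithful functionals).**
*The algebras $\mathcal A$, $\mathcal A\rtimes H$ and $H$ have faithful functionals.*

*Proof.* It suffices to find positive functionals $\omega_n$, $n\in\mathbb N$, such that each $x\ne0$ has $\omega_n(x^*x)>0$ for some $n$. Then $\sum_n\lambda^n\omega_n$ is faithful, because the leading coefficients of non-negative series cannot cancel.

Choose smooth compactly supported densities $\mu_n\ge0$ such that the open sets $W_n=\{\mu_n>0\}$ cover $M$. Put $\omega_n(f)=\int f\mu_n$. If $f$ vanishes on $W_n$, then so does $\bar f\star f$. Otherwise let $\lambda^kf_k$ be the leading term of $f|_{W_n}$. Then $\omega_n(\bar f\star f)$ is real, with positive leading term $\lambda^{2k}\int|f_k|^2\mu_n$. This gives a faithful functional $\omega$ on $\mathcal A$.

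In case (G), the functional $\sum_gu_ga_g\mapsto\omega(a_e)$ is faithful. For $x=\sum_gu_ga_g$ its value on $x^*x$ is $\sum_g\omega(a_g^*a_g)$.

In case ($\mathfrak g$), choose a Lie group with Lie algebra $\mathfrak g$. The vector fields integrate to a local right action $W_n\times U_n\to M$, where $U_n$ is a small exponential neighbourhood of $e$. This action preserves $\star$. Give $C_c^\infty(W_n\times U_n)[[\lambda]]$ the inner product
$$\langle\phi,\chi\rangle=\iint\bar\phi\star\chi\ \mu_n\,dg,$$
with $\star$ taken in the first variable and $dg$ a right Haar measure. Let $a\in\mathcal A$ act by left $\star$-multiplication with $(m,g)\mapsto a(m\cdot g)$, and let $\mathfrak g$ act by left-invariant vector fields. This is a representation of $\mathcal A\rtimes H$.

Write a non-zero element as $x=\sum_Ia_I\xi^I$ in a Poincaré–Birkhoff–Witt basis. Choose $m\in W_n$ at which its lowest order in $\lambda$ does not vanish. The functionals $\phi\mapsto(\xi^I\phi)(e)$ are linearly independent. So $x\phi\ne0$ whenever $\phi$ agrees near $(m,e)$ with a suitable monomial in the coordinates of $U_n$. Countably many such $\phi$ suffice for all $x$, and we take the functionals $x\mapsto\langle\phi,x\phi\rangle$.

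In both cases, restriction gives a faithful functional on $H$. ∎

### 5.2 From ring-theoretic to strong equivalence

Without symmetry the next statement is due to Bursztyn and Waldmann [2002; 2005]. For Lie algebra actions on symplectic manifolds with an invariant connection it is contained in [Jansen, Neumaier, Schaumann and Waldmann 2012]. We use the familiar device of comparing two involutions through a square root of their composite, but apply it to the cross product.

**Proposition 5.2.1 (Equivariant strong equivalence).**
*In cases (G) and ($\mathfrak g$), if there is an invertible $H$-equivariant $(\mathcal B,\mathcal A)$-bimodule $\mathcal E$, then there is an $H$-equivariant strong equivalence bimodule.*

*Proof.* *i.) An inner product.* All elements $1+x^*x$ of $M_n(\mathcal A)$ are invertible, since their classical limits are. Hence every idempotent has the same image as a projection [Kaplansky 1968]. We may therefore write $\mathcal E=p\mathcal A^n$ with $p=p^2=p^*$, and put $\langle x,y\rangle=x^*y$. Every $\mathcal A$-linear map $\mathcal E\to\mathcal A$ is then $\langle x,\cdot\rangle$ for a unique $x$. The identification $\mathcal B=pM_n(\mathcal A)p$ gives $\mathcal B$ a second involution $\dagger$.

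Modulo $\lambda$ the algebra $\mathcal B$ is commutative and $p$ is full, so $p$ defines a line bundle. We obtain an algebra isomorphism $C^\infty(N)\cong C^\infty(M)$. It preserves spectra and hence real functions. Thus $b^\dagger\equiv b^*\pmod\lambda$.

The element $\operatorname{tr}p=1+O(\lambda)$ has an invertible Hermitian square root $t$. If $p_k$ are the columns of $p$, then $w_k=p_kt^{-1}$ satisfy $\sum_k\langle w_k,w_k\rangle=1$. Consequently the left inner product
$$xy^*=\sum_k(xw_k^*)(yw_k^*)^\dagger$$
is completely positive and non-degenerate. It is full because $p=\sum_kp_kp_k^*$. So $\mathcal E$ is a strong equivalence bimodule between $(\mathcal B,\dagger)$ and $\mathcal A$.

*ii.) Extension of $\dagger$ to the symmetry.* In case (G), let $\mathcal D=\mathcal B\rtimes H$. The summand $\mathcal Bu_g$ is identified with the set of all $\mathsf C$-linear maps $X\colon\mathcal E\to\mathcal E$ with $X(xa)=X(x)(g\triangleright a)$. Define $X^\dagger\in\mathcal Bu_{g^{-1}}$ by
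$$\langle Xx,y\rangle=g\triangleright\langle x,X^\dagger y\rangle .$$

In case ($\mathfrak g$), let $\mathcal D=\mathcal B\oplus\mathfrak g\subseteq\mathcal B\rtimes H$, equipped with the commutator and with the product of $\mathcal B$. The coset $\mathcal B+\xi$ is identified with the set of all $\mathsf C$-linear maps with $X(xa)=X(x)a+x(\xi\triangleright a)$. Define $X^\dagger\in\mathcal B-\xi$ by
$$\xi\triangleright\langle x,y\rangle=\langle x,Xy\rangle-\langle X^\dagger x,y\rangle .$$

In both cases $\dagger$ is an involutive anti-automorphism of $\mathcal D$. The inner product is compatible with the given involution of $\mathcal B$ and with the action of $H$ exactly when $\dagger=*$ on $\mathcal D$.

The automorphism $\Theta=\dagger\circ*$ preserves each $\mathcal Bu_g$, respectively each $\mathcal B+\xi$. It satisfies $*\circ\Theta\circ*=\Theta^{-1}$.

*iii.) Real powers of $\Theta$.* On $\mathcal B$ we have $\Theta=\operatorname{id}+\sum_{k\ge1}\lambda^k\sigma_k$. By induction, $\sigma_k(ff')-\sigma_k(f)f'-f\sigma_k(f')$ is bidifferential. So the commutators of $\sigma_k$ with functions are differential operators of bounded order, and $\sigma_k$ is a differential operator.

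In case (G), $\Theta(u_g)=v_gu_g$ with $v_g=(u_g^{-1})^\dagger u_g^{-1}\in\mathcal B$. This element is invertible, and
$$\langle x,v_gx\rangle=g\triangleright\langle u_g^{-1}x,u_g^{-1}x\rangle .$$
Its classical limit $\rho_g$ is therefore a strictly positive function. Multiplicativity of $\Theta$ gives $\rho_{gh}=\rho_g\,(g\triangleright\rho_h)$. On $\mathcal Bu_g\cong C^\infty(N)[[\lambda]]$ we have
$$\Theta=\rho_g\Big(1+\sum_{k\ge1}\lambda^kS_k\Big)$$
with differential operators $S_k$, where $\rho_g$ acts by pointwise multiplication.

Put $Q(n)=\rho_g^{-n}\Theta^n$ for $n\in\mathbb N$. Then
$$Q(n+1)-Q(n)=\sum_{k\ge1}\lambda^k\,(\rho_g^{-n}S_k\rho_g^{n})\,Q(n),$$
and $\rho_g^{-n}S_k\rho_g^n$ is polynomial in $n$. By induction on the order in $\lambda$, every coefficient of $Q(n)$ is polynomial in $n$. We may thus define $\Theta^t=\rho_g^{\,t}Q(t)$ for real $t$.

In case ($\mathfrak g$), $\Theta-\operatorname{id}$ maps $\mathcal D$ into $\mathcal B$ and $\lambda^k\mathcal B$ into $\lambda^{k+1}\mathcal B$. The binomial series defines $\Theta^t$, which is polynomial in $t$ in each order.

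For natural exponents, $\Theta^t$ preserves the algebraic operations and $\Theta^s\Theta^t=\Theta^{s+t}$. After division by the relevant power of $\rho$, these identities are polynomial in the exponents in each order of $\lambda$. Hence they hold for all real exponents. The same argument gives $*\circ\Theta^t\circ*=\Theta^{-t}$. The automorphism $T=\Theta^{1/2}$ therefore satisfies
$$\dagger\circ T=\Theta\circ*\circ T=\Theta\circ T^{-1}\circ*=T\circ* .$$

*iv.) Twisting.* Let $X\in\mathcal D$ now act on $\mathcal E$ by $T(X)$, and keep the right module structure. Since $T$ preserves each $\mathcal Bu_g$, respectively each $\mathcal B+\xi$, this is again an equivariant bimodule. Since $T(X)^\dagger=T(X^*)$, it is a strong equivalence bimodule for the original involutions, with equivariant right inner product. The left inner product is determined by ${}_{\mathcal B}\langle x,y\rangle z=x\langle y,z\rangle$, so it is equivariant too. ∎

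### 5.3 The representation theory of star products

**Theorem 5.3.1 (Representation theory is a complete Morita invariant).**
*For differential Hermitian star products $\mathcal A,\mathcal B$ on Poisson manifolds, the following are equivalent.*

*i.) $\operatorname{Rep}(\mathcal A)$ and $\operatorname{Rep}(\mathcal B)$ are \*-equivalent.*

*ii.) $\mathcal A$ and $\mathcal B$ are Morita equivalent.*

*iii.) $\mathcal A$ and $\mathcal B$ are strongly Morita equivalent.*

*In cases (G) and ($\mathfrak g$), the following are equivalent as well.*

*iv.) There is an $H$-equivariant \*-equivalence $\operatorname{Rep}_H(\mathcal A)\to\operatorname{Rep}_H(\mathcal B)$.*

*v.) $\mathcal A$ and $\mathcal B$ are $H$-equivariantly Morita equivalent.*

*vi.) $\mathcal A$ and $\mathcal B$ are $H$-equivariantly strongly Morita equivalent.*

*Proof.* By Lemma 5.1.1, Theorems 3.2.1 and 4.2.1 apply. They give *i.)* ⇒ *ii.)* and *iv.)* ⇒ *v.)*. Proposition 5.2.1 gives *v.)* ⇒ *vi.)* and, for the trivial group, *ii.)* ⇒ *iii.)*. Rieffel induction gives the remaining implications. ∎

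**Corollary 5.3.2 (Necessity of the integrality condition).**
*Two Hermitian star products $\star,\star'$ on a connected symplectic manifold $M$ have \*-equivalent representation theories if and only if their characteristic classes satisfy*
$$\psi^*c(\star')-c(\star)\in2\pi\mathrm i\,\mathrm H^2_{\mathrm{dR}}(M,\mathbb Z)$$
*for some symplectomorphism $\psi$.*

*Proof.* This condition characterizes Morita equivalence [Bursztyn and Waldmann 2002]. ∎

**Remarks 5.3.3.**

*i.)* For the monopole star products treated in [Bursztyn and Waldmann 2002], the representation theory is that of the free particle exactly when the magnetic charge satisfies Dirac's condition.

*ii.)* On Poisson manifolds, the classification in [Bursztyn, Dolgushev and Waldmann 2012] becomes, for Hermitian star products, a classification of the representation theories.

*iii.)* By step *i.)* of the proof of Proposition 5.2.1, $\operatorname{Rep}(\mathcal A)$ determines $C^\infty(M)$. It therefore determines the phase space as a smooth manifold.

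## Outlook

Two questions remain open.

*i.)* Our functors respect adjoints, as Rieffel induction does, and Chapter 2 depends on this. We do not know whether every linear equivalence of the representation categories implies Morita equivalence.

*ii.)* Theorem 3.2.1 determines the module $FK$ but not its inner product. Example 3.3.3 shows that the inner product need not come from an algebra-valued one. It would be interesting to decide whether, for symplectic star products, every \*-equivalence is unitarily isomorphic to a Rieffel induction. The strong Picard group would then be the full symmetry group of the representation theory.
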